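\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\p}[1]{\medskip\noindent\emph{#1}.}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\UConf}{UConf}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\CRS}{CRS}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of rigidity for maps between configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\geq5$ and $m\geq3$. De Pool, Huxford, Minahan, and Schillewaert showed that an irreducible homomorphism $\B_n\to\B_m$ with non-cyclic image exists only when $m=n$, and that it then differs from an automorphism by a central factor. We give a short proof. Two new arguments replace the most technical parts of the original. The first applies irreducibility to the stabilizer of a single strand. The second determines $m$ by comparing linking numbers. The classification of holomorphic maps $\UConf_n(\C)\to\UConf_m(\C)$ then follows from work of Chen and Salter.
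\end{abstract}

\maketitle

\section{Introduction}

For $n\geq3$, the \defn{configuration space} $\UConf_n(\C)$ is the complex manifold whose points are the $n$-element subsets of $\C$. It carries an action of the group $\Aff$ of maps $z\mapsto az+b$ with $a\neq0$. Two holomorphic maps into $\UConf_m(\C)$ are \defn{affine equivalent} if their values at each point lie in the same $\Aff$-orbit. We give a new proof of the following theorem of De Pool--Huxford--Minahan--Schillewaert~\cite{DHMS}, which settled a conjecture of Farb for $n\geq5$.

\begin{mainthm}\label{thm:holo}
Let $n\geq5$ and $m\geq3$. A holomorphic map $\UConf_n(\C)\to\UConf_m(\C)$ is affine equivalent either to a constant map or, with $m=n$, to the identity.
\end{mainthm}

\p{Braid groups} The fundamental group of $\UConf_n(\C)$ is the \defn{braid group} $\B_n$, which is also the mapping class group of the disk $\D_n$ with $n$ punctures. Let $\nu\colon\B_n\to\Z$ be the exponent sum. A homomorphism $\Phi\colon\B_n\to\B_m$ is \defn{irreducible} if no non-empty multicurve in $\D_m$ is invariant under its image. Chen--Salter~\cite{CS} reduced Theorem~\ref{thm:holo} to the next statement. It was conjectured by Chen--Kordek--Margalit (see \cite[Question 1.5]{CKM}), and its proof takes up most of~\cite{DHMS}.

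\begin{mainthm}\label{thm:braid}
Let $n\geq5$ and $m\geq3$, and let $\Phi\colon\B_n\to\B_m$ be irreducible with non-cyclic image. Then $m=n$, and there are an automorphism $\Phi_0$ of $\B_n$ and a central element $t$ such that $\Phi(g)=\Phi_0(g)\,t^{\nu(g)}$ for all $g\in\B_n$.
\end{mainthm}

In the language of \cite{DHMS}, the map $\Phi$ is \defn{centrally equivalent} to the identity. The surjection $\B_4\to\B_3$ shows that $n\geq5$ cannot be weakened.

\p{Prior results on homomorphisms of braid groups} Before \cite{DHMS}, Theorem~\ref{thm:braid} was known for $m<n$ by Lin~\cite{Lin}, for $n\geq6$ and $m\leq n+1$ by Castel~\cite{Cas}, and for $m\leq2n$ by Chen--Kordek--Margalit~\cite{CKM}. Injective homomorphisms $\B_n\to\B_n$ and $\B_n\to\B_{n+1}$ were treated earlier by Bell--Margalit~\cite{BM}.

\p{Relation to the original proof} We begin as in \cite{DHMS}. The image of the half-twist about an arc $a\subset\D_n$ determines a union $U(a)$ of outermost disks in $\D_m$, and the punctures in these disks fall into $n$ types. The ideas in this part, including Lemmas~\ref{lem:agree}, \ref{lem:maximal}, \ref{lem:cover} and~\ref{lem:types}, come from \cite[Sections 4--6]{DHMS}. We prove what we need of them in condensed form. The remaining three steps are simplified as follows.

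\begin{itemize}
\item One must show that no essential curve lies in $U(a)\cap U(b)$ when $a$ and $b$ are adjacent. In \cite[Section 7]{DHMS} this takes thirteen lemmas, which build a multicurve invariant under all of $\B_n$. We use types to define $U(a)$ equivariantly for every arc, and then arrange the arcs in a wheel. It is enough to check invariance under the stabilizer of the hub, and this is one short computation (Proposition~\ref{prop:wheel}).
\item One must remove a common external factor $t$ from the images of the generators. The idea of gluing $t$ together from commuting generators is that of \cite[Lemma 10.5]{DHMS}. We replace the cut-and-paste verification by an identity between cosets (Proposition~\ref{prop:t}).
\item One must show that $m=n$. In \cite[Sections 8--9]{DHMS} this takes twelve lemmas and a case analysis of how curves cross. We keep their idea of examining the full twist on three strands, but we only compute its linking numbers. If two punctures had the same type, then a non-zero number $u$ would satisfy $2u=(n-1)u$ (Lemma~\ref{lem:count}).
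\end{itemize}

Our proof of Theorem~\ref{thm:braid} cites no result of \cite{DHMS} and no earlier classification of homomorphisms. Its inputs are standard facts about braids and canonical reduction systems, a generating set for the annular braid group, and a lemma of Bell--Margalit on two half-twists.

\p{Overview of the paper and notation} Section~\ref{sec:prelim} fixes conventions and lists the background we use. Section~\ref{sec:external} introduces the braids $x_a$ and the sets $S(a)$. Section~\ref{sec:types} defines the types $Q_i$ and the sets $U(a)$. Sections~\ref{sec:wheel}, \ref{sec:t} and~\ref{sec:linking} carry out the three steps above. Theorem~\ref{thm:braid} is proved in Section~\ref{sec:proof} and Theorem~\ref{thm:holo} in Section~\ref{sec:holo}.

\section{Braid groups and canonical reduction systems}\label{sec:prelim}

This section collects standard material, for which \cite{FM} is a general reference. We treat punctures as marked points and compose from right to left.

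\p{Arcs} An \defn{arc} is an isotopy class of embedded arcs joining two distinct punctures. We write $h_a$ for the half-twist about $a$, so that $gh_ag^{-1}=h_{ga}$. Two arcs are \defn{disjoint} if they have representatives that do not meet, even at endpoints. They are \defn{adjacent} if they have representatives that meet only in one common endpoint. By the change of coordinates principle, $\B_n$ acts transitively on arcs, on ordered pairs of disjoint arcs, and on ordered pairs of adjacent arcs.

\p{Generators} Place the punctures of $\D_n$ at the vertices of a regular polygon and label them by $\Z/n\Z$. Let $e_i$ be the side joining $i$ to $i+1$, and let $s_i=h_{e_i}$. Any $n-1$ of the $s_i$ generate $\B_n$. The braid $\rho=s_1\cdots s_{n-1}$ rotates the polygon, and for every $i$ we have
\begin{equation}\label{eq:rho}
\rho s_i\rho^{-1}=s_{i+1},\qquad \rho=s_is_{i+1}\cdots s_{i+n-2}.
\end{equation}
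The power $\rho^n$ is the boundary twist $T_\partial$, which is central. Write $i\perp j$ if $e_i$ and $e_j$ are disjoint, that is, if $j\notin\{i-1,i,i+1\}$. For $n\geq5$ the relation $\perp$ defines a connected graph on $\Z/n\Z$.

\p{Periodic braids} A braid $f$ on two or more strands is \defn{periodic} if $f^k=T_\partial^r$ for some $k\geq1$ and $r\in\Z$. Braid groups are torsion-free and $\nu(T_\partial)\neq0$, so a periodic braid with exponent sum zero is trivial. Hence \emph{two periodic braids that commute and are conjugate are equal}.

\p{Subdisks} Fix a hyperbolic metric on $\D_m$ with cusps at the punctures and geodesic boundary. A \defn{curve} is an isotopy class of simple closed curves enclosing between $2$ and $m-1$ punctures, and we identify it with its geodesic. A \defn{subdisk} is the open disk enclosed by a curve. The group $\B_m$ acts on subdisks and preserves inclusion and disjointness. Subdisks whose boundaries do not cross are nested or disjoint. Nested subdisks with equally many punctures are equal. If $fD=D$, then the \defn{restriction} $f|_D$ is the braid obtained by erasing the strands outside $D$.

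A \defn{disk system} is a union $U$ of pairwise disjoint subdisks. Let $G(U)\leq\B_m$ be the group of braids supported in $U$. It is the direct product of the braid groups of the components of $U$. It fixes each component of $U$, and each subdisk or puncture disjoint from $U$. Collapsing every component to a puncture defines a homomorphism from the stabilizer of $U$ to a braid group on at least two strands. This homomorphism has kernel $G(U)$ and sends $T_\partial$ to $T_\partial$; see \cite[Section 3]{CKM}.

\p{Canonical reduction systems} Each $f\in\B_m$ has a canonical reduction system $\CRS(f)$, which is a possibly empty multicurve \cite{BLM}, \cite[Chapter 13]{FM}. We use the following facts.
\begin{enumerate}
\item[(C1)] We have $\CRS(gfg^{-1})=g\CRS(f)$, and $\CRS(f^k)=\CRS(f)$ for $k\neq0$. For a product of non-zero powers of Dehn twists about the curves of a multicurve $M$, the canonical reduction system is $M$.
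\item[(C2)] A curve $\gamma$ with finite $f$-orbit crosses no curve of $\CRS(f)$. If moreover $\gamma\notin\CRS(f)$, then some positive power of $f$ is isotopic to the identity on the component of $\D_m\smallsetminus\CRS(f)$ containing $\gamma$.
\item[(C3)] If $\CRS(f)=\emptyset$, then $f$ is periodic or pseudo-Anosov. A pseudo-Anosov braid has abelian centralizer \cite[Theorem 1.1]{GMW}.
\item[(C4)] Let $\mathcal A$ be a non-empty set of curves, and suppose that some curve crosses no member of $\mathcal A$. Then the stabilizer of $\mathcal A$ preserves a non-empty multicurve, namely the essential boundary of the subsurface filled by $\mathcal A$.
\end{enumerate}
By (C1) and (C2), commuting braids preserve each other's canonical reduction systems, and these systems do not cross. We also need the following consequence.

\begin{lemma}\label{lem:fill}
Let $U$ be a disk system and let $f\in\B_m$. Suppose that $f$ preserves a multicurve which crosses the boundary of every subdisk contained in $U$.
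\begin{enumerate}
\item[(a)] If $f$ preserves a component $D$ of $U$, then $f|_D$ is periodic.
\item[(b)] If $f\in G(U)$, then $f=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (C2), no curve of $\CRS(f)$ bounds a subdisk contained in $U$. So in (a) the fixed curve $\partial D$ is not in $\CRS(f)$, and $D$ lies in the same component of $\D_m\smallsetminus\CRS(f)$ as $\partial D$. Now (C2) shows that $f|_D$ is periodic. In (b) this applies to every component, so a positive power of $f$ is a product of powers of twists about curves of $\partial U$. None of these curves is in $\CRS(f)$, so this power is trivial by (C1). Hence $f=1$.
\end{proof}

\section{Images of commuting half-twists}\label{sec:external}

The goal of this section is to show that the images of commuting half-twists agree outside their canonical reduction systems. We also extend irreducibility to subgroups of finite index.

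\p{Standing assumption} From here through Section~\ref{sec:proof}, we have $n\geq5$ and $m\geq3$, and $\Phi\colon\B_n\to\B_m$ is irreducible with non-cyclic image. Since $\B_n$ has cyclic abelianization, the image of $\Phi$ is not abelian.

For an arc $a\subset\D_n$, let $x_a=\Phi(h_a)$. Let $S(a)$ be the disk system formed by the union of the subdisks bounded by curves of $\CRS(x_a)$. Then $\Phi(g)S(a)=S(ga)$ for $g\in\B_n$. If $a$ and $b$ are disjoint, then $S(a)\cup S(b)$ is again a disk system, and each of its components is a component of $S(a)$ or of $S(b)$. We abbreviate $x_i=\Phi(s_i)$, $S_i=S(e_i)$ and $\alpha=\Phi(\rho)$.

\begin{lemma}\label{lem:centralizer}
A braid that commutes with $\Phi(\B_n)$ is periodic.
\end{lemma}

\begin{proof}
Its canonical reduction system is invariant under $\Phi(\B_n)$, hence empty. Its centralizer is not abelian, so it is periodic by (C3).
\end{proof}

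\begin{lemma}\label{lem:agree}
Every $S(a)$ is non-empty. If $a$ and $b$ are disjoint arcs, then
\[
x_ax_b^{-1}\in G\big(S(a)\cup S(b)\big).
\]
\end{lemma}

\begin{proof}
We may take $a=e_1$ and $b=e_3$. Choose $g\in\B_n$ exchanging these arcs. If $x_3$ and $x_4$ commuted, the braid relation would give $x_3=x_4$, and conjugating by $\alpha$ would make all the $x_i$ equal. So $x_3$ and $x_4$ do not commute. Both commute with $x_1$, and therefore $x_1\neq x_3$.

Suppose that $S_3\subseteq S_1$. Applying $\Phi(g)$ gives $S_1=S_3$, so $S_i=S_j$ whenever $i\perp j$. By connectivity all the $S_i$ coincide. They are then invariant under $\Phi(\B_n)$, hence empty. Since the centralizer of $x_1$ is not abelian, $x_1$ is periodic by (C3). So is its conjugate $x_3$, which commutes with it. This gives $x_1=x_3$, a contradiction.

Thus some component $D$ of $S_3$ is not contained in $S_1$. The curve $\partial D$ has finite $x_1$-orbit and lies in the outermost component of $\D_m\smallsetminus\CRS(x_1)$. By (C2), a positive power of $x_1$ lies in $G(S_1)\langle T_\partial\rangle$. Now collapse the components of $S_1\cup S_3$, a disk system preserved by $x_1$, $x_3$ and $\Phi(g)$. The image of $x_1$ is periodic. The image of $x_3$ commutes with it and is conjugate to it by the image of $\Phi(g)$. So the two images are equal, and $x_1x_3^{-1}$ lies in the kernel $G(S_1\cup S_3)$.
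\end{proof}

\begin{lemma}\label{lem:index}
Let $H\leq\B_n$ have finite index, and let $\mathcal A$ be a non-empty $\Phi(H)$-invariant set of curves. Then every curve crosses some member of $\mathcal A$.
\end{lemma}

\begin{proof}
Otherwise $\Phi(H)$ preserves a non-empty multicurve by (C4). Hence some curve has a finite $\Phi(\B_n)$-orbit $\mathcal O$. By (C2), no member of $\mathcal O$ crosses the non-empty multicurve $\CRS(x_1)$. Applying (C4) to $\mathcal O$ contradicts irreducibility.
\end{proof}

\section{Types of punctures}\label{sec:types}

In this section we label punctures of $\D_m$ by punctures of $\D_n$, and we use the labels to define the disk systems $U(a)$.

Call a component of some $S_i$ \defn{maximal} if it is not properly contained in a component of any $S_j$. Every component of every $S_j$ lies in a maximal one. Let $U_i$ be the union of the maximal components of $S_i$. By \eqref{eq:rho} we have $\alpha U_i=U_{i+1}$, so each $U_i$ is non-empty.

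\begin{lemma}\label{lem:maximal}
Let $i\perp j$. Then $x_i$ and $x_j$ preserve $U_i$, and $U_i\cap U_j=\emptyset$.
\end{lemma}

\begin{proof}
Let $D$ be a component of $U_i$. For every $l\perp i$ it is a component of $S_i\cup S_l$, so Lemma~\ref{lem:agree} gives
\begin{equation}\label{eq:same}
x_lD=x_iD.
\end{equation}
Suppose that the component $x_iD$ of $S_i$ is properly contained in a component $D'$ of some $S_k$, so that $k\neq i$. Put $l=k$ if $k\perp i$, and put $l=i\pm3$ if $k=i\pm1$. Then $l\perp i$ and $x_l$ commutes with $x_k$. By \eqref{eq:same}, $D$ is properly contained in the component $x_l^{-1}D'$ of $S_k$, which is impossible. So $x_iD=x_jD$ is maximal, and the first claim follows.

By maximality, $U_i\cap U_j$ is a union of common components of $U_i$ and $U_j$. Let $D$ be one of them. If $l\perp i$ or $l\perp j$, then $x_lD=x_iD=x_jD$ by \eqref{eq:same}, and this is again a common component. Since $n\geq5$, at most one index $l$ satisfies neither condition. So $U_i\cap U_j$ is invariant under $\Phi(\B_n)$, and it must be empty.
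\end{proof}

Since $\alpha=x_ix_{i+1}\cdots x_{i+n-2}$ and all factors after the second preserve $U_i$, we obtain
\begin{equation}\label{eq:shift}
x_ix_{i+1}U_i=U_{i+1}.
\end{equation}

\begin{lemma}\label{lem:cover}
Every puncture in $U_i$ lies in $U_{i-1}$ or in $U_{i+1}$.
\end{lemma}

\begin{proof}
Suppose that a puncture $p$ in a component $D$ of $U_i$ lies in neither. By Lemma~\ref{lem:maximal}, $D$ is the only maximal component containing $p$. Let $E$ be the component of $S_{i-1}\cup S_{i+1}$ containing $p$, or let $E=\{p\}$ if there is none. Then $E\subseteq D$, and $x_{i-1}E=x_{i+1}E$ by Lemma~\ref{lem:agree}.

By the braid relation, $D_\pm=x_ix_{i\pm1}D$ is a component of $S_{i\pm1}$. The subdisks $D_+$ and $D_-$ both contain $x_ix_{i+1}E$, and their boundaries do not cross because $i-1\perp i+1$. They have equally many punctures, so $D_+=D_-$. This subdisk is maximal by \eqref{eq:shift}. Hence it lies in $U_{i-1}\cap U_{i+1}$, contradicting Lemma~\ref{lem:maximal}.
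\end{proof}

Let $P_i$ be the set of punctures in $U_i$, and let $Q_i=P_{i-1}\cap P_i$. A puncture in $Q_i$ is said to have \defn{type} $i$. By Lemmas~\ref{lem:maximal} and~\ref{lem:cover}, the sets $Q_i$ are pairwise disjoint and $P_i=Q_i\sqcup Q_{i+1}$. They are non-empty because $\alpha Q_i=Q_{i+1}$. We regard the type $i$ as the puncture $i$ of $\D_n$.

\begin{lemma}\label{lem:types}
For all $g\in\B_n$ and all $i$ we have $\Phi(g)Q_i=Q_{g(i)}$.
\end{lemma}

\begin{proof}
We check this for $g=s_j$. By Lemma~\ref{lem:maximal}, $x_j$ preserves $P_i$ for $i\neq j\pm1$. So it preserves $Q_i$ for $i\notin\{j-1,j,j+1,j+2\}$. Since $n\geq5$, this includes $Q_{j-2}$ and $Q_{j+3}$. Hence $x_j$ also preserves $Q_{j-1}=P_{j-2}\smallsetminus Q_{j-2}$ and $Q_{j+2}=P_{j+2}\smallsetminus Q_{j+3}$.

We have shown that $x_l$ preserves $Q_j$ whenever $l\neq j-1,j$. Therefore $Q_{j+1}=\alpha Q_j=x_jQ_j$ by \eqref{eq:rho}. Since $x_j$ preserves $P_j=Q_j\sqcup Q_{j+1}$, we also have $x_jQ_{j+1}=Q_j$.
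\end{proof}

For any arc $a$, let $U(a)$ be the union of those components of $S(a)$ that contain a puncture whose type is an endpoint of $a$. Then $U(e_i)=U_i$.

\begin{proposition}\label{prop:U}
Let $a$ be an arc.
\begin{enumerate}
\item[(a)] For all $g\in\B_n$ we have $\Phi(g)U(a)=U(ga)$.
\item[(b)] Every puncture in $S(a)$ has a type. The punctures in $U(a)$ are exactly those whose type is an endpoint of $a$.
\item[(c)] If $b$ is disjoint from $a$, then $U(a)\cap U(b)=\emptyset$, and every component of $U(b)$ is a component of $S(a)\cup S(b)$.
\item[(d)] Suppose that a component $F$ of $S(a)$ contains a puncture of type $l$. If $b$ ends at $l$ and is disjoint from $a$, then $F\subseteq U(b)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:types}. It reduces (b) and (c) to the case $a=e_1$ and $b=e_3$, where they hold by Lemmas~\ref{lem:maximal} and~\ref{lem:cover} and the definition of maximality. In (d), the subdisk $F$ meets $U(b)$ by (b), so it is contained in $U(b)$ by (c).
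\end{proof}

\section{The wheel}\label{sec:wheel}

We now show that $S(a)=U(a)$, and that $\partial U(b)$ fills $U(a)$ when $a$ and $b$ are adjacent.

Redraw $\D_n$ with one puncture, the \defn{hub}, at the center, and with the other punctures $v_j$, $j\in\Z/(n-1)\Z$, at the vertices of a regular polygon around it. The \defn{rim arc} $r_j$ is the side joining $v_j$ to $v_{j+1}$. The \defn{spoke} $b_j$ is the segment from the hub to $v_j$; see Figure~\ref{fig:wheel}. The stabilizer $H\leq\B_n$ of the hub is the annular braid group, and it has index $n$. It is generated by the half-twists $h_{r_j}$ and the braid $\beta$ that rotates the rim by one step \cite[Theorem 1]{KP}. So $H=\langle h_{r_1},\beta\rangle$. Let
\[
R=U(r_1)\cup\cdots\cup U(r_{n-1}).
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[gray] (0,0) circle (2);
\coordinate (v1) at (-1,1); \coordinate (v2) at (1,1);
\coordinate (v3) at (1,-1); \coordinate (v4) at (-1,-1);
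\draw[very thick] (v1) -- node[above]{$r_1$} (v2) -- node[right]{$r_2$} (v3);
\draw (v3) -- node[below]{$r_3$} (v4) -- node[left]{$r_4$} (v1);
\draw[very thick] (0,0) -- node[right]{$b_4$} (v4);
\foreach \j in {1,2,3} \draw[dashed] (0,0) -- (v\j);
\foreach \j in {1,2,3,4} \fill (v\j) circle (2pt);
\fill (0,0) circle (2pt);
\end{tikzpicture}
\caption{The wheel for $n=5$. The spoke $b_4$ is disjoint from $r_1$ and $r_2$.}\label{fig:wheel}
\end{figure}

\begin{proposition}\label{prop:wheel}
No subdisk of $\D_m$ is disjoint from $R$.
\end{proposition}

\begin{proof}
Let $\mathcal Z$ be the set of subdisks disjoint from $R$. Their boundaries do not cross $\partial U(r_1)$. So by Lemma~\ref{lem:index}, the set $\mathcal Z$ is empty provided that it is $\Phi(H)$-invariant. It is invariant under $\Phi(\beta)$, which permutes the $U(r_j)$. It remains to show, for $E\in\mathcal Z$, that $x_{r_1}^{\pm1}E$ is disjoint from each $U(r_j)$.

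If $r_j$ is equal to or disjoint from $r_1$, this holds because $x_{r_1}$ preserves $U(r_j)$. Suppose that $r_j$ is adjacent to $r_1$. The rim has at least four punctures, so some spoke $b$ is disjoint from both $r_1$ and $r_j$. By Proposition~\ref{prop:U}(c) we can write $S(r_1)\cup S(b)=U(b)\sqcup W$, where $W$ is a disk system.

\p{Claim} We have $W\subseteq R$.

\p{Proof of claim} Let $F$ be a component of $W$. It is a component of $S(a)$, where $a$ is $r_1$ or $b$. If $F\subseteq U(r_1)$, we are done. Otherwise $F$ is disjoint from $U(r_1)\cup U(b)$. By Proposition~\ref{prop:U}(b), it contains a puncture whose type is not an endpoint of $r_1$ or of $b$. This type is a rim puncture $v_k$. The punctures $v_{k-1}$ and $v_{k+1}$ are distinct and not consecutive, so $a$ does not end at both. Hence one of $r_{k-1}$ and $r_k$ is disjoint from $a$. Proposition~\ref{prop:U}(d) now gives $F\subseteq R$, proving the claim.

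\medskip
By Lemma~\ref{lem:agree}, we have $x_{r_1}^{\pm1}=x_b^{\pm1}ff'$ with $f\in G(U(b))$ and $f'\in G(W)$. By the claim $f'E=E$, so
\[
x_{r_1}^{\pm1}E=x_b^{\pm1}fE.
\]
Both $x_b$ and $f$ preserve $U(r_j)$, because $b$ is disjoint from $r_j$. Since $E$ is disjoint from $U(r_j)$, so is $x_{r_1}^{\pm1}E$.
\end{proof}

The first two parts of the next result recover \cite[Proposition 7.14 and Lemma 7.15]{DHMS}.

\begin{proposition}\label{prop:cross}
Let $a$ and $b$ be adjacent arcs.
\begin{enumerate}
\item[(a)] No subdisk is contained in $U(a)\cap U(b)$.
\item[(b)] We have $S(a)=U(a)$.
\item[(c)] The multicurve $\partial U(b)$ crosses the boundary of every subdisk contained in $U(a)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), we may take $a$ and $b$ to be the spokes $b_1$ and $b_3$. Every rim arc is disjoint from one of these, so $U(b_1)\cap U(b_3)$ is disjoint from $R$. Now apply Proposition~\ref{prop:wheel}.

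For (b), suppose that $F$ is a component of $S(a)$ outside $U(a)$. It contains a puncture whose type $l$ is not an endpoint of $a$. Since $n\geq5$, there are adjacent arcs $c$ and $c'$ that meet at $l$ and are disjoint from $a$. Proposition~\ref{prop:U}(d) gives $F\subseteq U(c)\cap U(c')$, contradicting (a).

For (c), take $a=e_1$ and $b=e_2$. Suppose that $E\subseteq U_1$ is a subdisk whose boundary does not cross $\partial U_2$. By (a), $E$ is not nested with any component of $U_2$, so it is disjoint from $U_2$. It is also disjoint from $U_4$. By (b) and Lemma~\ref{lem:agree}, we get $x_2E=x_4E\subseteq U_1$. Hence $x_1x_2E\subseteq U_1$. But $x_1x_2E\subseteq U_2$ by \eqref{eq:shift}, contradicting (a).
\end{proof}

\section{Removing the external factor}\label{sec:t}

The goal of this section is to modify $\Phi$ so that the image of $h_a$ is supported in $U(a)$.

\begin{proposition}\label{prop:t}
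There is a braid $t$ commuting with $\Phi(\B_n)$ such that $x_at^{-1}\in G(U(a))$ for every arc $a$.
\end{proposition}

\begin{proof}
Write $G_i=G(U_i)$, and let $i\perp j$. By Lemma~\ref{lem:agree} and Proposition~\ref{prop:cross}(b), the braid $x_ix_j^{-1}$ lies in $G(U_i\sqcup U_j)=G_i\times G_j$. So the cosets $G_ix_i$ and $G_jx_j$ have exactly one common element, which we call $t_{i,j}=t_{j,i}$. Conjugation by $x_i$ preserves both cosets, so $t_{i,j}$ commutes with $x_i$. If $k\perp i$, then $G_i$ and $x_i$ preserve $U_k$, and hence so does $t_{i,j}$.

Let $4\leq j\leq n-1$, and consider
\[
f=t_{2,j}\,t_{3,n}^{-1}=\big(t_{2,j}\,t_{2,n}^{-1}\big)\big(t_{2,n}\,t_{3,n}^{-1}\big)\in G_2\times G_n.
\]
Since $1\perp j$ and $1\perp3$, the braid $f$ preserves $\partial U_1$. By Proposition~\ref{prop:cross}(c), this multicurve crosses the boundary of every subdisk in $U_2\sqcup U_n$. So $f=1$ by Lemma~\ref{lem:fill}(b). Both factors are then trivial, and in particular $t_{2,j}=t_{2,n}$.

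Thus $t_{2,j}$ does not depend on $j$. Conjugating by powers of $\alpha$, the same holds for $t_{i,j}$ for each $i$. By connectivity, all the $t_{i,j}$ equal a single braid $t$. It commutes with every $x_i$, and $x_1t^{-1}\in G_1$. The statement for other arcs follows by conjugation.
\end{proof}

Define a homomorphism $\Phi_0\colon\B_n\to\B_m$ by
\[
\Phi_0(g)=\Phi(g)\,t^{-\nu(g)}.
\]
This is a transvection of $\Phi$ in the sense of \cite{CKM}. Write $y_i=\Phi_0(s_i)$. By construction, $\Phi_0(h_a)\in G(U(a))$ for every arc $a$. The braid $t=\Phi_0(h_a)^{-1}x_a$ preserves every $U(a)$, and hence every $Q_i$. So Lemma~\ref{lem:types}, Proposition~\ref{prop:U}(a) and equation~\eqref{eq:shift} remain true for $\Phi_0$.

\section{Linking numbers}\label{sec:linking}

In this section we show that $\D_m$ has exactly one puncture of each type, and no others.

\p{Mean linking numbers} Let $O$ be a non-empty set of unordered pairs of punctures of $\D_m$, and let $f\in\B_m$ preserve $O$. In a diagram of $f$, count with sign the crossings between two strands whose starting points form a pair in $O$. Let $L_O(f)$ be this count divided by $2|O|$. The count is the winding number of $\prod_{\{p,q\}\in O}(z_p-z_q)^2$ along $f$, so $L_O$ is a well-defined homomorphism on the stabilizer of $O$. For a pure braid, it is the mean of the linking numbers of the pairs in $O$. Passing to a pure power of $f$ gives two rules.
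\begin{enumerate}
\item[(L1)] If $f\in G(U)$ and no pair in $O$ lies in a single component of $U$, then $L_O(f)=0$.
\item[(L2)] Let $D$ be a subdisk preserved by $f$, or all of $\D_m$, and suppose that $D$ contains every pair in $O$. If $(f|_D)^k=T_\partial^r$ with $k\geq1$, then $L_O(f)=r/k$.
\end{enumerate}

The braid $\Phi_0(\rho^n)$ commutes with $\Phi(\B_n)$. By Lemma~\ref{lem:centralizer}, we have $\Phi_0(\rho^n)^k=T_\partial^r$ for some $k\geq1$ and $r\in\Z$. If $r=0$, then $\Phi_0(\rho)$ has finite order and so is trivial, whereas it sends $Q_1$ to $Q_2$. Thus $\lambda=r/k$ is non-zero. By (L2),
\begin{equation}\label{eq:lambda}
L_O\big(\Phi_0(\rho^n)\big)=\lambda\neq0\quad\text{for every $O$ preserved by $\Phi_0(\rho^n)$.}
\end{equation}

\begin{lemma}\label{lem:connected}
Each $U_i$ is a single subdisk, and every puncture of $\D_m$ has a type.
\end{lemma}

\begin{proof}
Choose a component $D_1$ of $U_1$, and define $D_{i+1}=y_iy_{i+1}D_i$ for $1\leq i\leq n-2$. By \eqref{eq:shift}, $D_i$ is a component of $U_i$. The braid $y_{i+1}$ fixes $Q_i$ pointwise, while $y_i$ preserves $D_i$ and sends $Q_i$ to $Q_{i+1}$. Hence
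\[
D_{i+1}\cap Q_{i+1}=y_iy_{i+1}(D_i\cap Q_i)=y_i(D_i\cap Q_i)=D_i\cap Q_{i+1}.
\]
Let $X$ be the set of punctures in $D_1\cup\cdots\cup D_{n-1}$. For $1\leq i\leq n-1$, the display and Lemma~\ref{lem:maximal} show that $X\cap U_i$ is exactly the set of punctures in $D_i$. Since $y_i\in G(U_i)$, it follows that $X$ is invariant under $\Phi_0(\B_n)$.

Suppose that some puncture is not in $X$, and let $O$ consist of the pairs with exactly one member in $X$. Then $L_O\circ\Phi_0$ is a homomorphism on all of $\B_n$. It vanishes on $s_1,\ldots,s_{n-1}$ by (L1), contradicting \eqref{eq:lambda}. So $X$ contains every puncture. Therefore every puncture has a type and $U_1=D_1$. Applying powers of $\alpha$ shows that each $U_i$ is a single subdisk.
\end{proof}

\begin{lemma}\label{lem:count}
Each $Q_i$ consists of one puncture.
\end{lemma}

\begin{proof}
The sets $Q_i$ all have the same size. Suppose that it is at least two. Let $O'$ be the set of pairs contained in $Q_1$, and let $O''$ be the set of pairs with one member in $Q_1$ and one in $Q_2$. By Lemma~\ref{lem:types}, the map $L'=L_{O'}\circ\Phi_0$ is a homomorphism on the stabilizer of the puncture $1$, and $L''=L_{O''}\circ\Phi_0$ is a homomorphism on the pure braid group.

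For $1\leq i<j\leq n$, let $A_{ij}$ be the standard pure braid generator, which is the square of the half-twist about an arc from $i$ to $j$. By (L1) and Proposition~\ref{prop:U}(b), we have $L'(A_{ij})=0$ unless $i=1$, and $L''(A_{ij})=0$ unless $(i,j)=(1,2)$. The $A_{1j}$ are conjugate in the stabilizer of $1$, so they have a common value $u$ under $L'$. Put $v=L''(A_{12})$. The full twist $\tau_k=(s_1\cdots s_{k-1})^k$ is a product of the $A_{ij}$ with $j\leq k$, each appearing once. Therefore
\[
L'(\tau_k)=(k-1)u\qquad\text{and}\qquad L''(\tau_k)=v\qquad\text{for }2\leq k\leq n.
\]
Taking $k=n$ and using \eqref{eq:lambda}, we get $(n-1)u=v=\lambda\neq0$.

Now take $k=3$. The braid $\tau_3$ fixes the arcs $e_1$ and $e_2$, so $\Phi_0(\tau_3)$ preserves the subdisk $U_1$ and the curve $\partial U_2$. Its restriction to $U_1$ is periodic by Proposition~\ref{prop:cross}(c) and Lemma~\ref{lem:fill}(a). All pairs in $O'$ and $O''$ lie in $U_1$, so (L2) gives $L'(\tau_3)=L''(\tau_3)$. Thus $2u=v=(n-1)u$ with $u\neq0$. This contradicts $n\geq5$.
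\end{proof}

\section{The proof of Theorem~\ref{thm:braid}}\label{sec:proof}

It remains to recognize $\Phi_0$ as an automorphism. For this we use the following fact.

\begin{lemma}[{\cite[Lemma 4.9 and the remark after it]{BM}}]\label{lem:BM}
Let $c$ and $c'$ be distinct arcs in $\D_n$ with $n\geq4$, and let $\varepsilon$ be a non-zero integer. If $h_c^\varepsilon$ and $h_{c'}^\varepsilon$ satisfy the braid relation, then $\varepsilon=\pm1$ and the arcs are adjacent.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:braid}]
By Lemmas~\ref{lem:connected} and~\ref{lem:count}, we have $m=n$, and $U_i$ is a subdisk containing exactly the two punctures of types $i$ and $i+1$. Let $c_i$ be the arc joining them in $U_i$. Then $G(U_i)=\langle h_{c_i}\rangle$, so $y_i=h_{c_i}^\varepsilon$. The exponent $\varepsilon=\nu(y_i)$ does not depend on $i$, and it is non-zero because $y_i$ exchanges the two punctures.

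By Lemma~\ref{lem:BM}, we have $\varepsilon=\pm1$, and $c_i$ is adjacent to $c_{i+1}$. By Lemma~\ref{lem:maximal}, $c_i$ is disjoint from $c_j$ when $i\perp j$. So the geodesic representatives of $c_1,\ldots,c_{n-1}$ form an embedded path through all the punctures. By change of coordinates, there is $g\in\B_n$ with $ge_i=c_i$ for $1\leq i\leq n-1$. Thus $\Phi_0(s_i)=gs_i^\varepsilon g^{-1}$ for these $i$, and $\Phi_0$ is an automorphism. The braid $t$ commutes with $\Phi_0(\B_n)=\B_n$, so it is central. By the definition of $\Phi_0$, we have $\Phi(f)=\Phi_0(f)\,t^{\nu(f)}$ for all $f\in\B_n$.
\end{proof}

\section{Holomorphic maps}\label{sec:holo}

We pass from braid groups to holomorphic maps by the theorem of Chen--Salter that is also used for this purpose in \cite{DHMS}. An \defn{affine twist} of a map $\Psi\colon\UConf_n(\C)\to\UConf_m(\C)$ is a map $X\mapsto A(X)\cdot\Psi(X)$, where $A\colon\UConf_n(\C)\to\Aff$ is holomorphic. It is affine equivalent to $\Psi$. Chen--Salter also define \defn{root maps}. All we need about a root map is that its image lies in one $\Aff$-orbit.

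\begin{theorem}[{\cite[Theorem 3.1 and Section 3.4]{CS}}]\label{thm:CS}
Suppose that, whenever $m>n\geq5$, every homomorphism $\B_n\to\B_m$ is reducible or has cyclic image. Then for all $n\geq5$ and all $m$, every non-constant holomorphic map $\UConf_n(\C)\to\UConf_m(\C)$ is, up to an affine twist, the identity or a root map.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:holo}]
The hypothesis of Theorem~\ref{thm:CS} holds by Theorem~\ref{thm:braid}. An affine twist of a root map is affine equivalent to a constant map. So a holomorphic map that is not affine equivalent to a constant map has $m=n$ and is an affine twist of the identity.
\end{proof}

\end{document}
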